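\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\BP}{\mathcal{BP}_k^n}
\newcommand{\ovr}{\mathrm{o.v.r.}}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}

\title[Outer approximation by generalized intersection bodies]
{Outer approximation of convex bodies by generalized intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Koldobsky, Paouris and
Zymonopoulou on the outer volume ratio distance to the class $\BP$ of
generalized $k$-intersection bodies, and we remove the logarithm from their
estimate. For every symmetric convex body $K$ in $\R^n$ and every
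$1\ls k\ls n-1$ we show that
$$\ovr(K,\BP)\ls c\sqrt{\frac nk},$$
where $c$ is an absolute constant. The proof uses John's theorem, the
Hahn--Banach theorem and a change of variables. It requires no covering
estimates, $M$-ellipsoids or reverse Santal\'o inequality.
\end{abstract}

\maketitle

\section{Introduction}

Intersection bodies were introduced by Lutwak (\cite{Lut}) in connection with
the Busemann--Petty problem on volumes of hyperplane sections. For sections of
codimension $k$, where $1\ls k\ls n-1$, the corresponding class was found by
Zhang (\cite{Zh}). A symmetric star body $D$ in $\R^n$ is called a
\emph{generalized $k$-intersection body}, written $D\in\BP$, if there is a
finite positive measure $\tau$ on the Grassmannian $G_{n,n-k}$ such that
\begin{equation}\label{def}
\int_{S^{n-1}}\rho_D^k(\theta)f(\theta)\,d\theta
=\int_{G_{n,n-k}}\int_{S^{n-1}\cap H}f(\theta)\,d\theta\,d\tau(H)
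\end{equation}
for all $f\in C(S^{n-1})$. Here $\rho_D$ is the radial function of $D$.
Grinberg and Zhang (\cite{GZ}) identified these bodies as the limits of
$k$-radial sums of ellipsoids, and Koldobsky (\cite{Ko1}) showed that they
belong to his class $\mathcal I_k^n$ of $k$-intersection bodies.

How well a symmetric convex body $K$ can be approximated from outside by such
bodies is measured by the outer volume ratio distance
$$\ovr(K,\BP):=\inf\Big\{\Big(\frac{|D|}{|K|}\Big)^{1/n}:\
D\in\BP,\ K\subseteq D\Big\}.$$
The main theorem of Koldobsky, Paouris and Zymonopoulou
(\cite[Theorem 1.1]{KPZ}) is the estimate
\begin{equation}\label{KPZ}
\ovr(K,\BP)\ls c\sqrt{\frac nk\log\frac{en}k}.
\end{equation}
This is the form stated in the arXiv version of \cite{KPZ}. Later papers use it
with the larger factor $\log^{3/2}(en/k)$; see \cite[Proposition 1]{Ko2} and
\cite{Tao}. The proof in \cite{KPZ} covers $K$ by $e^k$ translates of one
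ellipsoid, encloses each translate in a centered ellipsoid, and takes the
$k$-radial sum. The covering comes from Pisier's theorem on regular
$M$-ellipsoids (\cite{Pis}), which rests on complex interpolation. A sharp form
of Pisier's theorem was recently obtained by Paouris and Pathak (\cite{PP}),
using stochastic localization.

In this article we give a direct proof, which also yields a better bound.

\begin{theorem}\label{main}
For every symmetric convex body $K$ in $\R^n$ and every $1\ls k\ls n-1$, some
finite $k$-radial sum of centered ellipsoids contains $K$ and has volume at
most $(414\sqrt{n/k})^n|K|$. In particular,
\begin{equation}\label{bound}
\ovr(K,\BP)\ls 414\sqrt{\frac nk}.
\end{equation}
\end{theorem}

Since $\log(en/k)\gr1$, this contains \eqref{KPZ}, and it holds for
$\mathcal I_k^n$ as well. A recent example of Tao (\cite{Tao}) shows that the
order $\sqrt{n/k}$ is best possible.

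The use of $k$-radial sums of ellipsoids is taken from \cite{KPZ}. In place of
the covering we use the following fact: every probability measure on $K$ gives
mass at least $e^{-k}$ to some centered ellipsoid $\E$ with
$|\E|^{1/n}\ls c\sqrt{n/k}\,|K|^{1/n}$. To prove it we adapt an idea of Klartag
(\cite{Kl}), who found an exponential tilt with small covariance determinant by
integrating the Jacobian of the gradient of the logarithmic Laplace transform.
Klartag's argument relies on the reverse Santal\'o inequality. We avoid that
inequality by choosing the tilt at random from a Gaussian distribution and
iterating. Both devices have precedents for log-concave measures. Giannopoulos,
Paouris and Vritsiou (\cite{GPV}) combined Klartag's method with a
self-improving estimate to prove the reverse Santal\'o inequality, and Klartag
and Lehec (\cite{KL}) use the same change of variables with Gaussian randomness
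in their short proof of the slicing theorem. No result from these papers is
needed here.

Section 2 fixes the notation, and Section 3 contains the proof of Theorem
\ref{main}. In Section 4 we discuss sharpness and an application to slicing.

\section{Notation and Definitions}

Throughout, $n\gr2$. The Euclidean norm is $\|\cdot\|_2$, its unit ball is
$B_2^n$, and $|\cdot|$ is Lebesgue measure. We put $\omega_n=|B_2^n|$. The
uniform probability measure on $S^{n-1}$ is $\sigma$, and the standard Gaussian
measure on $\R^n$ is $\gamma_n$. Since the density of $\gamma_n$ is at least
$(2\pi e)^{-n/2}$ on $\sqrt nB_2^n$, we have
\begin{equation}\label{ball}
\sqrt n\,\omega_n^{1/n}\ls\sqrt{2\pi e}.
\end{equation}

A set $K$ is symmetric if $K=-K$. By an \emph{ellipsoid} we always mean a set
$TB_2^n$ with $T\in GL_n$, so all ellipsoids are centered. John's theorem
(\cite{J}) states that for every symmetric convex body $K$ there is an
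ellipsoid $\E$ with $K\subseteq\E\subseteq\sqrt nK$.

The radial function of a star body $D$ is $\rho_D(x)=\max\{a>0:ax\in D\}$ for
$x\ne0$. Thus $x\in D$ exactly when $\rho_D(x)\gr1$. In polar coordinates,
\begin{equation}\label{polar}
|D|^{k/n}=\omega_n^{k/n}\,\|\rho_D^k\|_{L_{n/k}(\sigma)}.
\end{equation}
The $k$-radial sum of $D_1,\dots,D_N$ is the star body $D$ with
$\rho_D^k=\sum_i\rho_{D_i}^k$.

Finite $k$-radial sums of ellipsoids belong to $\BP$. This is the easy half of
the characterization in \cite{GZ}, and we recall the reason. By polar
coordinates, \eqref{def} is equivalent to
$\int_{\R^n}\rho_D^k\,g=\int_{G_{n,n-k}}(\int_Hg)\,d\tau(H)$ for all
$g\in C_c(\R^n\setminus\{0\})$. For $D=B_2^n$ this holds with a multiple of the
Haar measure. A linear change of variables gives it for every ellipsoid, and
for a $k$-radial sum one adds the measures $\tau$.

\section{On the distance from a convex body to the class $\BP$}

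The plan is to fix a probability measure on $K$ and look for a small ellipsoid
that carries a prescribed part of its mass. John's theorem provides a first
candidate. The next lemma shows that, at the cost of some mass, the volume
ratio of any candidate can be replaced by roughly its square root. We iterate
this and then remove the measure by duality.

\begin{lemma}\label{step}
Let $K$ be a symmetric convex body in $\R^n$, let $\nu$ be a Borel probability
measure on $K$, and let $m\in[1,n]$. If $\E$ is an ellipsoid with
$\nu(\E)\gr e^{-m}$, then there is an ellipsoid $\E'$ with
\begin{equation}\label{sqrt}
\nu(\E')\gr e^{-6m}\qquad\text{and}\qquad
|\E'|^{2/n}\ls23\sqrt{\frac nm}\,|\E|^{1/n}|K|^{1/n}.
\end{equation}
\end{lemma}

\begin{proof}
The statement is invariant under $GL_n$, so we may take $\E=\sqrt mB_2^n$. Let
$\mu=\nu(\,\cdot\cap\E)/\nu(\E)$. If $\mu$ is concentrated on a proper linear
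subspace $H$, then a sufficiently thin ellipsoid containing $\E\cap H$
satisfies \eqref{sqrt}. Assume that this is not the case. For $\xi\in\R^n$
define
$$Z(\xi)=\int\cosh\langle\xi,x\rangle\,d\mu(x),\qquad
d\mu_\xi(x)=\frac{\cosh\langle\xi,x\rangle}{Z(\xi)}\,d\mu(x),\qquad
A_\xi=\int xx^{T}d\mu_\xi(x).$$
Then $Z\gr1$, $\mu_\xi$ is a probability measure on $K$, and $A_\xi$ is
positive definite. Differentiation gives
\begin{equation}\label{grad}
\nabla Z(\xi)=Z(\xi)\int x\tanh\langle\xi,x\rangle\,d\mu_\xi(x)\in Z(\xi)K,
\qquad\nabla^2Z(\xi)=Z(\xi)A_\xi,
\end{equation}
where the inclusion holds because $K$ is symmetric and convex. In particular,
$Z$ is strictly convex and $\nabla Z$ is injective.

We first choose $\xi$. For $x\in\E$ we have
$\int\cosh^2\langle\xi,x\rangle\,d\gamma_n(\xi)
=\frac12(1+e^{2\|x\|_2^2})\ls e^{2m}$. By Fubini's theorem and Markov's
inequality, the set
$$\Omega=\Big\{\xi\in\R^n:\
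\int\cosh^2\langle\xi,x\rangle\,d\mu(x)\ls2e^{2m}\Big\}$$
has $\gamma_n(\Omega)\gr\frac12$. Hence
$|\Omega|\gr\frac12(2\pi)^{n/2}\gr n+1$. On $\Omega$ the Cauchy--Schwarz
inequality gives $1\ls Z\ls\sqrt2\,e^m<e^{n+1}$. So for some
$j\in\{0,\dots,n\}$ the set $\Omega_j=\Omega\cap\{e^j\ls Z<e^{j+1}\}$ has
$|\Omega_j|\gr1$. By \eqref{grad} and the change of variables formula,
$$e^{jn}\int_{\Omega_j}\det A_\xi\,d\xi
\ls\int_{\Omega_j}\det\nabla^2Z(\xi)\,d\xi
=|\nabla Z(\Omega_j)|\ls|e^{j+1}K|=e^{jn}e^n|K|.$$
We can therefore fix $\xi\in\Omega$ with $\det A_\xi\ls e^n|K|$.

Now put $\E'=\{x:\langle A_\xi^{-1}x,x\rangle\ls2n\}$. By \eqref{ball} and the
equality $|\E|^{1/n}=\sqrt m\,\omega_n^{1/n}$,
$$|\E'|^{2/n}=2n\,\omega_n^{2/n}(\det A_\xi)^{1/n}
\ls2e\,n\,\omega_n^{2/n}|K|^{1/n}
\ls2e\sqrt{2\pi e}\,\sqrt{\frac nm}\,|\E|^{1/n}|K|^{1/n},$$
and $2e\sqrt{2\pi e}<23$. Since
$\int\langle A_\xi^{-1}x,x\rangle\,d\mu_\xi(x)=n$, Markov's inequality gives
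$\mu_\xi(\E')\gr\frac12$. Using $Z\gr1$, the Cauchy--Schwarz inequality and
$\xi\in\Omega$, we get
$$\frac14\ls\mu_\xi(\E')^2
\ls\Big(\int_{\E'}\cosh\langle\xi,x\rangle\,d\mu(x)\Big)^2
\ls2e^{2m}\mu(\E').$$
Thus $\nu(\E')\gr e^{-m}\mu(\E')\gr\frac18e^{-3m}\gr e^{-6m}$.
\end{proof}

\begin{proposition}\label{mass}
Let $K$ be a symmetric convex body in $\R^n$ and let $\nu$ be a Borel
probability measure on $K$. For every $m\in[1,n]$ there is an ellipsoid $\E$
with
\begin{equation}\label{small}
\nu(\E)\gr e^{-m}\qquad\text{and}\qquad
|\E|^{1/n}\ls138\sqrt{\frac nm}\,|K|^{1/n}.
\end{equation}
\end{proposition}

\begin{proof}
For $m\ls6$, take the ellipsoid from John's theorem. It has measure $1$, and
$|\E|^{1/n}\ls\sqrt n\,|K|^{1/n}$. For $m>6$ we may assume, by induction on
$\lceil\log_6m\rceil$, that the claim holds for $m/6$. Lemma \ref{step},
applied with $m/6$, then gives an ellipsoid $\E'$ with $\nu(\E')\gr e^{-m}$ and
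\[
|\E'|^{2/n}\ls23\sqrt{\frac{6n}m}\cdot138\sqrt{\frac{6n}m}\,|K|^{2/n}
=138^2\,\frac nm\,|K|^{2/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal F$ be the family of all ellipsoids with
$|\E|^{1/n}\ls138\sqrt{n/k}\,|K|^{1/n}$. We claim that in the space
$C(\partial K)$ the convex hull of $\{\rho_\E^k:\E\in\mathcal F\}$ meets the
open convex set $U=\{f:\min f>3^{-k}\}$.

Suppose not. By the Hahn--Banach theorem there is a non-zero finite signed
measure $\nu$ on $\partial K$ with $\int\rho_\E^k\,d\nu\ls\int f\,d\nu$ for all
$\E\in\mathcal F$ and $f\in U$. Since $U$ is stable under adding non-negative
functions, $\nu$ is positive, and we normalize it to be a probability measure.
Taking constant functions $f$, we obtain
$$\nu(\E)\ls\int\rho_\E^k\,d\nu\ls3^{-k}<e^{-k}
\qquad\text{for every }\E\in\mathcal F.$$
This contradicts Proposition \ref{mass} with $m=k$, and the claim follows.

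So there are $\E_1,\dots,\E_N\in\mathcal F$ and $\lambda_i>0$ with
$\sum_i\lambda_i=1$ such that the star body $D$ defined by
$\rho_D^k=\sum_i\lambda_i\rho_{\E_i}^k$ satisfies $\rho_D>\frac13$ on
$\partial K$. Hence $K\subseteq3D$, and $3D$ is the $k$-radial sum of the
ellipsoids $3\lambda_i^{1/k}\E_i$. Finally, \eqref{polar} and the triangle
inequality in $L_{n/k}(\sigma)$ give
$$|D|^{k/n}\ls\sum_{i=1}^N\lambda_i|\E_i|^{k/n}
\ls\Big(138\sqrt{\frac nk}\,|K|^{1/n}\Big)^k.$$
Therefore $|3D|^{1/n}\ls414\sqrt{n/k}\,|K|^{1/n}$.
\end{proof}

\section{Concluding remarks}

Koldobsky (\cite{Ko2}) proved that for every symmetric convex body $K$ and
every even continuous $f\gr0$ on $K$,
\begin{equation}\label{slice}
\int_Kf\ls\frac n{n-k}\,\big(\ovr(K,\BP)\big)^k\,|K|^{k/n}
\max_{H\in G_{n,n-k}}\int_{K\cap H}f.
\end{equation}
Since $n/(n-k)\ls k+1\ls2^k$, Theorem \ref{main} gives a slicing inequality
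without logarithms.

\begin{corollary}
For $K$ and $f$ as above and $1\ls k\ls n-1$,
$$\int_Kf\ls\Big(828\sqrt{\frac nk}\Big)^k|K|^{k/n}
\max_{H\in G_{n,n-k}}\int_{K\cap H}f.$$
\end{corollary}

Inequality \eqref{slice} also turns densities with small sections into lower
bounds for the distance. Such densities were constructed by Klartag and
Koldobsky (\cite{KK}) and Klartag and Livshyts (\cite{KLi}) for $k=1$, and by
Haddad (\cite{Had}) for general $k$. For $k\ls n/2$, the recent preprint of Tao
(\cite[Lemma 3.3]{Tao}) gives a symmetric convex body $T$ with
$|T|^{1/n}\ls C$ and an even continuous probability density $f$ supported in
$T$, such that $\int_Hf\ls(C\sqrt{k/n})^k$ for all $H\in G_{n,n-k}$. Here $C$
is an absolute constant. By \eqref{slice},
$\ovr(T,\BP)\gr(2C^2)^{-1}\sqrt{n/k}$. For $k>n/2$ a bound of the same order is
trivial, because the distance is always at least $1$. Together with Theorem
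\ref{main}, Tao's example thus shows that
$$c\sqrt{\frac nk}\ls\sup_K\ \ovr(K,\BP)\ls414\sqrt{\frac nk},
\qquad1\ls k\ls n-1,$$
where the supremum is over symmetric convex bodies in $\R^n$ and $c>0$ is an
absolute constant.

The logarithm in \eqref{KPZ} is a real feature of coverings. By a theorem of
Sch\"utt (\cite{Sch}), for $\log(en)\ls k\ls n$ the smallest radius of $e^k$
Euclidean balls that cover a cross-polytope of volume $\omega_n$ is of order
$\sqrt{(n/k)\log(en/k)}$. Our argument avoids this loss because the ellipsoid
in Proposition \ref{mass} is allowed to depend on the measure.

\end{document}
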